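# Highly connected orientations of infinite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomassen conjectured that sufficiently high vertex-connectivity forces a $k$-vertex-connected orientation. Garamvölgyi, Jordán, Király and Villányi proved this for finite graphs, using a packing theorem that fails for infinite graphs. We prove the conjecture for graphs of arbitrary cardinality: every $320(3k+2)^2$-connected graph has a $k$-connected orientation. More generally, every bound $f(k)$ for finite graphs gives the bound $f(3k+2)$ for all graphs. We also show that, in contrast to edge-connectivity, the existence of a $k$-connected orientation is not determined by the conditions on finite cuts when $k\ge3$.

## 1. Introduction

Graphs may have any cardinality. They have no loops, and finitely many edges between any two vertices. Paths are finite. A graph is *$k$-connected* if it has more than $k$ vertices and remains connected after the deletion of any fewer than $k$ vertices. For digraphs, replace "connected" by "strongly connected".

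### Previous results

Nash-Williams [11] proved that every finite $2k$-edge-connected graph has a $k$-arc-connected orientation. For infinite graphs, Egyed [7] had settled $k=1$, and the first bound for general $k$ was Thomassen's $8k$ [14]. Assem and Richter [3] lowered this to $2k+1$. Very recently Assem, Mahmoud and Miraftab [2] proved the optimal bound $2k$, together with the well-balanced version. The edge-connectivity problem for infinite graphs is therefore solved.

For vertex-connectivity, Thomassen [12] conjectured that every sufficiently highly connected graph has a $k$-connected orientation. Let $f(k)$ be the least integer such that every **finite** $f(k)$-connected graph has a $k$-connected orientation. Jordán [10] proved that $f(2)$ exists, and Thomassen [13] showed that $f(2)=4$. The general finite case is the following theorem.

**Theorem** (Garamvölgyi, Jordán, Király and Villányi [9]). *For every $k\ge1$, the number $f(k)$ exists and $f(k)\le 320k^2$.*

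Bai, Bang-Jensen and Yan [4] have since improved this bound. To my knowledge, no finite connectivity was known to force even a $2$-connected orientation of an infinite graph.

Neither existing method applies directly. The proof in [9] packs edge-disjoint rigid spanning subgraphs, whereas Aharoni and Thomassen [1] constructed infinite graphs of arbitrarily high finite connectivity without two edge-disjoint spanning trees. The proofs in [2, 3, 14] use splitting-off or simultaneous well-balanced orientations, and these control only edge cuts.

### New results

**Theorem 1.** *Let $k\ge1$. Every $f(3k+2)$-connected graph, of any cardinality, has a $k$-connected orientation. In particular, this holds for every $320(3k+2)^2$-connected graph.*

The finite theorem is used only as a black box, so every improvement of it transfers. For example, a linear bound for finite graphs would give a linear bound for all graphs.

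The main step is a compactness theorem. A *split* of $G$ is an ordered partition $(A,S,B)$ of $V(G)$ such that $A$ and $B$ are nonempty, $S$ is finite (possibly empty), and only finitely many edges of $G$ join $A$ to $B$. If $D$ is an orientation of a spanning subgraph of $G$, the *weight* of the split is

$$w_D(A,S,B)=|S|+\#\{\text{arcs of }D\text{ from }A\text{ to }B\}.$$

Call $D$ *$r$-good* if every split of $G$ has weight at least $r$. By Menger's theorem, a $k$-connected orientation is $k$-good. The converse fails because goodness says nothing about infinite cuts. It does hold if we allow reorientation and lose a constant factor.

**Theorem 2.** *If a countably infinite graph has a $(3k+2)$-good orientation, then it has a $k$-connected orientation.*

For edge-connectivity, the analogous statement holds without any loss, by [2]. For vertex-connectivity some loss is unavoidable.

**Theorem 3.** *For every $k\ge3$ there is a countable graph, with edge multiplicities at most two, that has a $k$-good orientation but no $k$-connected orientation.*

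We do not claim that the factor $3$ is optimal, and we do not decide whether the finite and infinite connectivity thresholds are equal. The weak linkage conjecture, the other problem studied in [3], is not settled here.

### Method

Compactness gives a good orientation $D$. We modify it in countably many steps. Each step creates a directed $x$–$y$ path avoiding a prescribed set $S$, by three kinds of changes:

- reorienting a finite Eulerian subgraph of bounded degree;
- reorienting a path inside a region whose neighbours, with at most one exception, are pairwise infinitely connected;
- reorienting one edge selected from a suitable infinite family.

A single split may be affected by arbitrarily many changes. The work lies in bounding their combined effect.

The idea of treating finite cuts by compactness and infinite cuts by finite directed cycles appears in [14] and [2]. The use of the bridgeless components that remain after a finite deletion also appears in [2]. The reduction to countable graphs follows the pattern of [14]. Lemma 5 is the usual uncrossing inequality for pairs of sets (see [8]). The example for Theorem 3 is inspired by the gadgets of Durand de Gevigney [6].

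We use Menger's theorem only for finitely many paths. In that form it holds in arbitrary graphs and digraphs (see [5]).

## 2. Good orientations

**Lemma 4.** *Every infinite $f(r)$-connected simple graph $G$ has an $r$-good orientation.*

*Proof.* The orientations of $G$ form a product of two-point spaces, which is compact. The weight of a given split depends on finitely many coordinates. So it suffices to give weight at least $r$ to each of finitely many prescribed splits.

Choose a finite set $F$ of more than $f(r)$ vertices that contains, for each prescribed split $(A,S,B)$:

- the set $S$;
- a vertex of $A$ and a vertex of $B$;
- both ends of every $A$–$B$ edge.

Let $T$ be the simple graph on $F$ in which two vertices are adjacent if $G$ has a path between them with no internal vertex in $F$. For $Z\subseteq F$, a path of $G-Z$ between vertices of $F$ yields a path of $T-Z$ with the same ends. Hence $T$ is $f(r)$-connected, and so it has an $r$-connected orientation. Orient $G[F]\subseteq T$ accordingly, and orient the other edges of $G$ arbitrarily.

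Consider a prescribed split $(A,S,B)$. Every edge of $T$ between $A\cap F$ and $B\cap F$ is an edge of $G$. Indeed, the corresponding path of $G$ avoids $S$, so it contains an $A$–$B$ edge, and both ends of that edge lie in $F$.

By Menger's theorem, $T$ has $r$ internally disjoint directed paths from a vertex of $A\cap F$ to a vertex of $B\cap F$. Each uses a vertex of $S$ or an arc from $A$ to $B$, and no two use the same one. Thus the split has weight at least $r$. ∎

Let $\sigma=(A,S,B)$ and $\sigma'=(A',S',B')$ be splits with $A\cap A'\neq\emptyset$ and $B\cap B'\ne\emptyset$. Put

$$\sigma\wedge\sigma'=(A\cap A',\,S_\wedge,\,B\cup B'),\qquad \sigma\vee\sigma'=(A\cup A',\,S_\vee,\,B\cap B'),$$

where each middle set consists of the remaining vertices.

**Lemma 5.** *Both triples are splits. For every orientation $D$ of a spanning subgraph,*

$$w_D(\sigma\wedge\sigma')+w_D(\sigma\vee\sigma')\le w_D(\sigma)+w_D(\sigma').$$

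*Proof.* Each vertex lies in as many of $S_\wedge,S_\vee$ as of $S,S'$. An edge between the outer sets of either new triple joins $A$ to $B$ or $A'$ to $B'$. So both triples are splits.

An arc counted by one new split is counted by at least one old split. An arc counted by both new splits goes from $A\cap A'$ to $B\cap B'$, so it is counted by both old splits. ∎

The next lemma lets us release edges, one after another, at a total cost of only one unit of goodness.

Let $F$ be a finite vertex set. An *$F$-link* is a pair $(R,e)$ with the following properties:

- $R\subseteq V(G)\setminus F$, possibly empty;
- $e=ab$ is an edge with $a\in R\cup F$ and $b\notin R\cup F$;
- every edge other than $e$ with exactly one end in $R$ has its other end in $F$.

Links $(R_n,e_n)$, with $e_n=a_nb_n$, are *disjoint* if the sets $R_n$ are pairwise disjoint, the edges $e_n$ are distinct, and no $b_n$ lies in any $R_j$.

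**Lemma 6.** *Let $D$ be an $r$-good orientation of $G$, and let $\Phi$ be a finite edge set such that $D-\Phi$ is $(r-1)$-good. Let $(R_n,e_n)$, $n\ge1$, be disjoint $F$-links. Then $D-\Phi-e_n$ is $(r-1)$-good for some $n$.*

*Proof.* Suppose not, and write $w=w_{D-\Phi}$. For each $n$ there is a split $\sigma_n=(A_n,S_n,B_n)$ such that $w(\sigma_n)=r-1$ and $e_n$ is an arc of $D-\Phi$ from $A_n$ to $B_n$. Since $D$ is $r$-good, some edge of $\Phi$ is also directed from $A_n$ to $B_n$.

Passing to an infinite subsequence, we may assume that:

1. there are vertices $p,q$, lying in no $R_n$, with $p\in A_n$ and $q\in B_n$ for all $n$;
2. all the $\sigma_n$ induce the same ordered partition of $F$;
3. either every $e_n$ is directed from $a_n$ to $b_n$, or every $e_n$ is directed from $b_n$ to $a_n$.

By reversing all arcs and interchanging the outer sets of all splits if necessary, we may assume the first alternative in (3). Thus $b_n\in B_n$.

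Since $D-\Phi$ is $(r-1)$-good, Lemma 5 shows that the splits of weight $r-1$ with $p$ in the first set and $q$ in the last are closed under $\wedge$. Hence

$$\sigma=\sigma_1\wedge\dots\wedge\sigma_r$$

has weight $r-1$. For each $n\le r$, it agrees with $\sigma_n$ on $F\cup\{b_n\}$.

Let $E_n$ consist of $e_n$ and all edges with an end in $R_n$. These edge sets are pairwise disjoint. For a split $\tau$, let $w_n(\tau)$ be the contribution to $w(\tau)$ of the vertices in $R_n$ and the edges in $E_n$. Then

$$w_1(\sigma)+\dots+w_r(\sigma)\le w(\sigma)=r-1,$$

so $w_n(\sigma)=0$ for some $n\le r$. On the other hand, $w_n(\sigma_n)\ge1$, because $e_n$ is counted.

Let $\tau$ be the partition that agrees with $\sigma$ on $R_n$ and with $\sigma_n$ elsewhere. It agrees with $\sigma$ at both ends of every edge in $E_n$, and with $\sigma_n$ at both ends of every other edge. Its outer sets contain $p$ and $q$, respectively. So $\tau$ is a split, and

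$$w(\tau)=w(\sigma_n)-w_n(\sigma_n)+w_n(\sigma)\le r-2.$$

This contradicts the goodness of $D-\Phi$. ∎

## 3. The graph outside a finite set

Two distinct vertices are *inseparable* if infinitely many internally disjoint paths join them. If $(A,S,B)$ is a split, no vertex of $A$ is inseparable from a vertex of $B$.

**Lemma 7.** *Let $F\subseteq V(G)$ be finite. Then $V(G)\setminus F$ can be partitioned into finitely many sets called cores, and possibly infinitely many sets called pockets, so that:*

- *(a) Each core induces a connected bridgeless graph, possibly a single vertex. Only finitely many edges join distinct cores.*
- *(b) Each pocket induces a connected graph, and no edge joins distinct pockets. At most one edge joins a given pocket to the union of the cores.*
- *(c) For each pocket $R$, the vertices of $X(R):=N(R)\cap F$ are pairwise inseparable.*

We call the edge in (b), when it exists, the *stem* of the pocket.

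*Proof.* Delete all bridges of $G-F$. The resulting components are connected and bridgeless. Contracting each of them in $G-F$ gives a forest $T$, whose edges are the bridges.

For distinct $u,v\in F$, consider the paths of $T$ that join a node containing a neighbour of $u$ to a node containing a neighbour of $v$. Paths with one node are allowed. Choose a maximal family $\mathcal P_{uv}$ of pairwise disjoint such paths. If $\mathcal P_{uv}$ is infinite, then $u$ and $v$ are inseparable. If it is finite, mark all nodes of its paths.

Let $T_0$ consist of the marked nodes and all nodes on paths of $T$ between marked nodes. This set is finite. Take its nodes as the cores. Take as pockets the vertex sets corresponding to the components of $T-T_0$.

Property (a) is immediate. The set $T_0$ meets each component of $T$ in a subtree or not at all, which gives (b). If $u,v\in X(R)$ are distinct, then $T-T_0$ contains a path of the kind considered for $u,v$. By maximality, $\mathcal P_{uv}$ cannot be finite. This gives (c). ∎

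## 4. Proof of Theorem 2

Fix a countably infinite graph $G$ and a $(3k+2)$-good orientation $D$.

A *repair* consists of an orientation $O$ of $G$, a finite vertex set $F$, a finite edge set $\Phi$, a finite subdigraph $H$ of $O$, and a finite sequence of triples $(P_i,R_i,X_i)$. These must satisfy the following conditions.

**(R1)** $D-\Phi$ is $(3k+1)$-good.

**(R2)** At every vertex of $H$, the in-degree and out-degree in $H$ are equal and at most $2$.

**(R3)** $R_i$ and $X_i$ are disjoint vertex sets. The vertices of $X_i$ are pairwise inseparable. At most one edge joins $R_i$ to $V(G)\setminus(R_i\cup X_i)$.

**(R4)** $P_i$ is a directed path of $O$ with all its vertices in $R_i\cup X_i$. No internal vertex of $P_i$ lies in $H$. For $j<i$, the path $P_j$ has no vertex in $R_i$.

**(R5)** Every edge on which $O$ and $D$ differ belongs to $\Phi$, to $H$, or to some $P_i$.

**(R6)** $F$ contains all vertices of $H$ and of the paths $P_i$, and all ends of edges in $\Phi$.

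Taking $O=D$ and all the other data empty gives a repair.

**Lemma 8.** *In every repair, and for every split $(A,S,B)$ with $|S|<k$, the orientation $O$ has an arc from $A$ to $B$.*

*Proof.* Suppose that $O$ directs every $A$–$B$ edge from $B$ to $A$.

*Case 1: no $P_i$ contains an $A$–$B$ edge.*

By (R5), every arc of $D-\Phi$ from $A$ to $B$ is the reverse of an arc of $H$ leaving $B$. By (R2), equally many arcs of $H$ leave and enter $B$. Those entering $B$ have their tails in $S$, so there are at most $2|S|$ of them. Therefore

$$w_{D-\Phi}(A,S,B)\le3|S|\le3k-3,$$

contradicting (R1).

*Case 2: some $P_i$ contains an $A$–$B$ edge.*

Choose the largest such $i$. By (R3), the set $X_i$ cannot meet both $A$ and $B$. Reversing all arcs of $D$ and $O$ and interchanging $A$ and $B$ preserves our hypotheses. So we may assume that $X_i\cap B=\emptyset$. Put

$$B'=B\cap R_i,\qquad A'=V(G)\setminus(S\cup B').$$

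The set $B'$ is nonempty because $P_i$ meets $B$, and $A'$ contains $A$. By (R3), at most one edge joins $B'$ to $B\setminus B'$; call such an edge *exceptional*. Every other $A'$–$B'$ edge is an $A$–$B$ edge. In particular, $(A',S,B')$ is a split.

Consider a nonexceptional arc of $D-\Phi$ from $A'$ to $B'$. It is reversed in $O$, so its reverse belongs to $H$ or to some $P_j$. In the latter case, $j\le i$ by the choice of $i$. Also $j\ge i$ by (R4), since the arc has an end in $R_i$. Its reverse is therefore an arc of $H$ or of $P_i$ that leaves $B'$.

We now count those arcs. Let $z$ be the first vertex of $P_i$. In $H$, equally many arcs leave and enter $B'$. In $P_i$, the number leaving is at most the number entering, plus one if $z\in B'$.

Every arc of $O$ entering $B'$ is exceptional or has its tail in $S$. The exceptional edge does not lie on $P_i$. By (R2) and (R4), the out-degrees of a vertex in $H$ and in $P_i$ sum to at most $2$, except that the sum may be $3$ at $z$. Since $z$ cannot lie in both $S$ and $B'$, at most $2|S|+2$ arcs of $H$ and $P_i$ leave $B'$.

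Allowing also for the exceptional edge itself, we obtain

$$w_{D-\Phi}(A',S,B')\le |S|+(2|S|+2)+1\le3k.$$

This again contradicts (R1). ∎

**Lemma 9.** *Suppose we are given a repair with orientation $O$ and finite set $F$. Let $|S|<k$, and let $x,y$ be distinct vertices outside $S$. Then there is a repair with orientation $O'$ and finite set $F'\supseteq F$ such that:*

- *$O'$ agrees with $O$ on $G[F]$;*
- *$O'[F']-S$ contains a directed path from $x$ to $y$.*

*Proof.* Enlarging $F$ preserves (R1)–(R6), so assume that $S\cup\{x,y\}\subseteq F$. Apply Lemma 7. Call a pocket $R$ *useful* if $X(R)\not\subseteq S$.

Let $v\in F\setminus S$ and let $Q$ be a core. A *$v$–$Q$ connection* is either an edge between $v$ and $Q$, or a pocket $R$ with $v\in X(R)$ whose stem ends in $Q$. Call the pair $v,Q$ *rich* if it has infinitely many connections.

Define a digraph $\Gamma$ whose nodes are the vertices of $F\setminus S$ (viewed as singletons), the cores, and the useful pockets. For distinct nodes $N,N'$, put an arc from $N$ to $N'$ if at least one of the following holds:

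- (i) $O$ has an arc from $N$ to $N'$;
- (ii) one node is a pocket $R$ and the other is a vertex of $X(R)$;
- (iii) the two nodes form a rich pair.

Conditions (ii) and (iii) give arcs in both directions.

**Step 1: $\Gamma$ contains a directed path from $x$ to $y$.**

Suppose not. Let $A$ be the union of the nodes reachable from $x$, together with the non-useful pockets whose stems end in reachable cores. Put $B=V(G)\setminus(A\cup S)$. Then $x\in A$ and $y\in B$.

No $A$–$B$ edge meets a non-useful pocket. So every $A$–$B$ edge joins two nodes of $\Gamma$, and by (i) it is directed from $B$ to $A$ in $O$. We check that there are only finitely many such edges.

- Only finitely many edges lie within $F$ or join two cores.
- By (ii), no $A$–$B$ edge joins $F$ to a pocket.
- If an $A$–$B$ edge joins $v\in F$ to a core $Q$, then $v,Q$ is not rich, by (iii).
- Suppose that an $A$–$B$ edge is the stem of a useful pocket $R$ and ends in the core $Q$. Choose $v\in X(R)\setminus S$. By (ii), $v$ lies on the same side as $R$. So $v,Q$ is not rich, and $R$ is one of its connections.

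There are finitely many pairs $v,Q$, so the last two cases account for finitely many edges. Thus $(A,S,B)$ is a split, contradicting Lemma 8.

Fix a directed $x$–$y$ path $L$ in $\Gamma$.

**Step 2: replacing the arcs given by rich pairs.**

Treat the arcs of $L$ between rich pairs one at a time. For such a pair $v,Q$, discard the finitely many connections that are pockets already on $L$. The remaining connections give infinitely many disjoint $F$-links: an edge $e$ gives $(\emptyset,e)$, and a pocket $R$ with stem $e$ gives $(R,e)$.

By Lemma 6, we can add the edge $e$ of one of these links to $\Phi$ while preserving (R1). Do so, and orient $e$ in the direction in which $L$ travels between $v$ and $Q$. If the chosen link is a pocket, insert that pocket into $L$ between $v$ and $Q$. This affects no other arc of $L$.

Afterwards, the nodes of $L$ are still distinct. Each consecutive pair satisfies (ii), or satisfies (i) for the modified orientation.

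**Step 3: passing through the nodes.**

Choose an edge between each two consecutive nodes of $L$. For a pair satisfying (ii), choose any such edge. For every other pair, choose one that is already directed forwards.

For each pocket $R$ on $L$, take a path in $G[R]$ from the end of the entering edge to the start of the leaving edge. Extend it by whichever of these two edges have an end in $F$, and call the result $P$. Orient $P$ forwards, and append $(P,R,X(R))$ to the sequence of triples.

For each core $Q$ on $L$, let $p$ be the end of the entering edge and $q$ the start of the leaving edge. If $p=q$, do nothing. Otherwise take two edge-disjoint $p$–$q$ paths in the bridgeless graph $G[Q]$. Orient one from $p$ to $q$ and the other from $q$ to $p$, and add both to $H$.

Let $O'$ be the resulting orientation. It contains a directed $x$–$y$ path avoiding $S$. Obtain $F'$ from $F$ by adding the vertices of this path and the finitely many further vertices required by (R6).

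**Step 4: checking the conditions.**

Every edge we oriented has an end outside $F$. Thus $O'$ agrees with $O$ on $G[F]$, and by (R6) the old subdigraph $H$ and the old paths $P_i$ are unchanged.

Step 2 preserved (R1). The additions to $H$ lie in distinct cores, which avoid $F$, so (R2) holds. Lemma 7 gives (R3).

For (R4), the old paths lie in $F$, while each new path has its internal vertices in its own pocket. So no internal vertex of an old or new path lies in the enlarged $H$. Moreover, each new pocket avoids all old paths and all the other new paths.

Conditions (R5) and (R6) hold by construction. ∎

*Proof of Theorem 2.* There are countably many triples $(x,y,S)$ with $|S|<k$ and distinct $x,y\notin S$. Start with the trivial repair, and apply Lemma 9 to these triples in turn. This gives orientations $O_n$ and finite sets $F_1\subseteq F_2\subseteq\cdots$ with union $V(G)$, such that $O_m$ agrees with $O_n$ on $G[F_n]$ whenever $m\ge n$.

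Give each edge its eventual direction. The path constructed for each triple survives in this orientation, which is therefore $k$-connected. ∎

## 5. Proof of Theorem 1

Put $K=f(3k+2)$, and let $G$ be $K$-connected. Deleting parallel copies of edges does not affect vertex-connectivity, so we may assume that $G$ is simple. The finite case holds by the definition of $f$. The countably infinite case follows from Lemma 4 and Theorem 2. Assume that $G$ is uncountable.

Every finite vertex set lies in a countable set $W$ for which $G[W]$ is $K$-connected. To see this, start with a countably infinite set $W_0$ containing it. Obtain $W_{n+1}$ from $W_n$ by adding the vertices of $K$ internally disjoint paths between each two vertices of $W_n$. Then take $W=\bigcup_nW_n$.

Consider the pairs $(U,O)$ in which $O$ is a $k$-connected orientation of $G[U]$, ordered by extension. Such pairs exist by the countable case, and the union of a nonempty chain of them is again such a pair. By Zorn's lemma there is a maximal pair $(U,O)$.

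Suppose that $U\ne V(G)$. Choose $W$ as above, containing a vertex outside $U$ and at least $k$ vertices of $U$. Let $O'$ be a $k$-connected orientation of $G[W]$. Orient $G[U\cup W]$ by using $O$ within $U$, using $O'$ on the other edges of $G[W]$, and directing the remaining edges arbitrarily.

Let $|S|<k$, and choose $u\in(U\cap W)\setminus S$. Each $v\in W\setminus(U\cup S)$ has a directed path to $u$ in $O'-S$. Up to its first vertex in $U$, this path uses no edge of $G[U]$. So $v$ reaches $U\setminus S$ in the new orientation while avoiding $S$. Symmetrically, $v$ is reached from $U\setminus S$.

Since $O-S$ is strongly connected, the new orientation is $k$-connected. This contradicts maximality, so $U=V(G)$. ∎

## 6. Proof of Theorem 3

First let $k=3$. Take vertices $s,t,a,b,w$, and vertices $p_n,p_n',q_n,q_n'$ for $n\ge1$. Put $C=\{s,t,a,b\}$. Join each two vertices of $C$ by a double edge, and add the double edges

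$$ws,\quad wt,\qquad p_nq_n,\quad p_nq_n',\quad q_np_n',\quad p_n'a,\quad q_n'b\qquad(n\ge1).$$

Finally, add single edges forming the paths

$$L_0=s\,p_1\,p_1'\,w,\qquad L_n=s\,q_n'\,q_n\,p_{n+1}\,p_{n+1}'\,w\quad(n\ge1).$$

**There is no $3$-connected orientation.** Suppose there is one. Each internal vertex of $L_n$ has two neighbours via double edges, and deleting those neighbours leaves it with only its two edges on $L_n$. Hence every $L_n$ is a directed path.

After deleting $p_n'$ and $q_n'$, only two edges join $\{p_n,q_n\}$ to the rest of the graph: the edge before $p_n$ on $L_{n-1}$ and the edge after $q_n$ on $L_n$. One must enter this set and the other must leave it. Therefore $L_{n-1}$ and $L_n$ are both directed towards $w$, or both away from $w$.

This holds for every $n$, so $w$ is a source or a sink after $s$ and $t$ are deleted. This is a contradiction.

**There is a $3$-good orientation.** Orient each double edge both ways, and each $L_n$ from $s$ to $w$. The table lists, for each indexed vertex $v$, three directed paths from $v$ to $C$ and three from $C$ to $v$. The paths in each triple meet only at $v$. The notation $xL_ny$ denotes the segment of $L_n$ from $x$ to $y$.

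| $v$ | Paths to $C$ | Paths from $C$ |
|---|---|---|
| $p_n$ | $p_np_n'a$; $\ p_nq_n'b$; $\ p_nq_nL_nws$ | $ap_n'q_np_n$; $\ bq_n'p_n$; $\ sL_{n-1}p_n$ |
| $p_n'$ | $p_n'a$; $\ p_n'q_np_nq_n'b$; $\ p_n'ws$ | $ap_n'$; $\ bq_n'q_np_n'$; $\ sL_{n-1}p_n'$ |
| $q_n$ | $q_np_n'a$; $\ q_np_nq_n'b$; $\ q_nL_nws$ | $ap_n'q_n$; $\ bq_n'q_n$; $\ sL_{n-1}p_nq_n$ |
| $q_n'$ | $q_n'p_np_n'a$; $\ q_n'b$; $\ q_n'L_nws$ | $ap_n'q_np_nq_n'$; $\ bq_n'$; $\ sq_n'$ |

Delete at most two elements, each a vertex or an arc. What remains of $C$ is strongly connected. By the table, all surviving vertices other than $w$ then lie in one strong component.

Consequently, a split $(A,S,B)$ of weight at most $2$ would have $A=\{w\}$ or $B=\{w\}$. But $w$ has infinitely many neighbours, so such a partition is not a split. The orientation is therefore $3$-good.

**Larger $k$.** Add $k-3$ new vertices, each joined to every other vertex by a double edge. Deleting them from a $k$-connected orientation would leave a $3$-connected orientation of the original graph, so no $k$-connected orientation exists.

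Now extend the $3$-good orientation by orienting the new double edges both ways. In any split, both outer sets contain old vertices, since otherwise infinitely many edges would join them. So the old graph contributes at least $3$ to the weight, and each new vertex contributes at least $1$ more. The orientation is $k$-good. ∎
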